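\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\abs}[1]{{\lvert#1\rvert}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[The leading coefficient of resonance asymptotics]
{The Leading Coefficient of Non-Weyl\\ Resonance Asymptotics for Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum graph with leads and Kirchhoff conditions has $\frac2\pi WR+O(1)$ resonances in the disc of radius $R$. Davies and Pushnitski showed that $W$ is smaller than the volume of the compact part exactly when the graph has a balanced vertex. We give a combinatorial formula for $W$ that is valid for all graphs and all edge lengths. For lengths outside finitely many hyperplanes, the missing volume is the size of a largest packing of \emph{balanced trees}, and after a trivial reduction it is at most half of the total. For arbitrary lengths we prove a sharp lower bound in terms of the first Betti number. In the final section we show that a non-trivial graph can have no resonances at all.
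\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum graphs}
Throughout, $\cG_0$ is a finite connected metric graph with vertex set $V$ and non-empty edge set $E$. The elements of $E$ are called \emph{internal edges}, the length of $e\in E$ is $\rho(e)>0$, and $\vol\cG_0=\sum_e\rho(e)$. Parallel edges are allowed. Loops are not, which is no restriction since they can be subdivided. The graph $\cG$ is obtained by attaching $q(v)\geq0$ half-lines, or \emph{leads}, to each vertex $v$. We assume that the total number $n$ of leads is positive. The operator $H$ in $L^2(\cG)$ acts as $f\mapsto-f''$ with Kirchhoff conditions: $f$ is continuous, and its outgoing derivatives sum to zero at each vertex.

We write $E_v$ for the set of internal edges at $v$ and put
$$
p(v)=\abs{E_v},\qquad d(v)=p(v)+q(v),\qquad a(v)=\tfrac12\bigl(p(v)-q(v)\bigr).
$$
The number $d(v)$ is the \emph{degree} of $v$, and $v$ is \emph{balanced} if $a(v)=0$. If $p(v)=q(v)=1$, then the internal edge at $v$ merely prolongs a lead. We call $\cG$ \emph{reduced} if it has no such vertex.

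\subsection{Resonances of $H$}
A number $k\in\C\setminus\{0\}$ is a \emph{resonance} if $-f''=k^2f$ has a non-zero solution that satisfies the Kirchhoff conditions and is a multiple of $s\mapsto e^{iks}$ on each lead. Let $N(R)$ be the number of resonances with $\abs k\leq R$, counted with algebraic multiplicity as in \cite{DP}. Davies and Pushnitski \cite[Theorem~1.2]{DP} proved that
\begin{equation}\label{asym}
N(R)=\frac2\pi WR+O(1),\qquad R\to\infty,
\end{equation}
where $0\leq W\leq\vol\cG_0$, and that $W=\vol\cG_0$ precisely when no vertex is balanced. The coefficient $W$ is known as the \emph{effective size} of $\cG$. Our aim is to compute it and to find out how small it can be.

\subsection{Main results}
For $x,y\in\R^E$ we write $x\cdot y=\sum_ex_ey_e$.

\begin{definition}
A \emph{configuration} is a vector $x\in\{0,\frac12,1\}^E$ such that the edges with $x_e=\frac12$ form a family, possibly empty, of vertex-disjoint cycles. Two parallel edges count as a cycle. Let $c(x)$ be the number of these cycles, $U(x)$ the set of vertices lying on none of them, and $s(x)$ the number of edges with $x_e=1$. The \emph{length} of $x$ is $\rho\cdot x$ and its \emph{weight} is
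\begin{equation}\label{weight}
w(x)=(-1)^{s(x)}(-2)^{c(x)}\prod_{v\in U(x)}\Bigl(a(v)-\sum_{e\in E_v}x_e\Bigr).
\end{equation}
A \emph{cover} is a configuration of non-zero weight.
\end{definition}

\begin{definition}
A subtree $T$ of $\cG_0$, possibly a single vertex, is \emph{balanced} if its edges can be oriented so that exactly $a(v)$ of them enter each vertex $v$ of $T$. Let $m_T(e)=0$ if $e$ is an edge of $T$; for any other $e\in E$, let $m_T(e)$ be the number of endpoints of $e$ in $T$. A \emph{packing} is a family of numbers $y_T\geq0$, indexed by the balanced trees, such that
$$
\sum_Ty_T\,m_T(e)\leq\rho(e)\qquad\text{for all }e\in E.
$$
Its \emph{size} is $\sum_Ty_T$.
\end{definition}

A balanced tree with one vertex is a balanced vertex. In general, if the leads at a balanced tree are directed towards it and the remaining edges away from it, then each of its vertices has as many incoming as outgoing edges. A packing surrounds each $T$ by a collar of width $y_T$, and the collars must fit into the edges.

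We call the lengths \emph{generic} if $\sum_e n_e\rho(e)\neq0$ for all $n_e\in\{0,\pm1,\pm2\}$ that are not all zero. Rationally independent lengths are generic. Our main result is

\begin{theorem}\label{th1}
\begin{enumerate}[\rm (i)]
\item For arbitrary lengths,
\begin{equation}\label{exact}
W=\vol\cG_0-\min\Bigl\{\sigma:\ \sum_{x:\ \rho\cdot x=\sigma}w(x)\neq0\Bigr\},
\end{equation}
where $x$ runs over the covers.
\item For arbitrary lengths, the least length of a cover equals the greatest size of a packing. If $\Delta$ denotes this number, then $W\leq\vol\cG_0-\Delta$. Equality holds if and only if the weights of the shortest covers have a non-zero sum.
\item If the lengths are generic, then $W=\vol\cG_0-\Delta$. If in addition $\cG$ is reduced, then
\begin{equation}\label{half}
\tfrac12\vol\cG_0\leq W\leq\vol\cG_0,
\end{equation}
and the constant $\frac12$ cannot be improved.
\end{enumerate}
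\end{theorem}

The criterion of \cite{DP} is recovered by noting that $x=0$ is a cover if and only if no vertex is balanced.

For non-generic lengths the weights in \eqref{exact} may cancel. The next theorem limits this cancellation. Let $\beta=\abs E-\abs V+1$ be the first Betti number, and let $\rho_{\min}$ and $\rho_{\max}$ be the least and greatest lengths of internal edges. We call $\cG$ \emph{trivial} if it is a tree with at most one vertex of degree other than $2$. A trivial graph is just a union of half-lines issuing from one point, and it has no resonances.

\begin{theorem}\label{th2}
Let the lengths be arbitrary.
\begin{enumerate}[\rm (i)]
\item One has
$$
W\geq\beta\rho_{\min}\qquad\text{and}\qquad W\geq\vol\cG_0-\bigl(\abs V-\tfrac12\bigr)\rho_{\max}.
$$
The first bound is attained for every value of $\beta$.
\item If $\cG$ is non-trivial, then $W>0$ unless $\cG$ is a tree which has both a vertex of degree $1$ and a vertex of degree $3$ or $5$.
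\end{enumerate}
\end{theorem}

One might expect every non-trivial graph to have infinitely many resonances. This is false.

\begin{theorem}\label{th3}
Let $\cG_0$ be a path of five edges of equal length, and attach $0,1,2,4,2,0$ leads to its consecutive vertices. The resulting graph is reduced and non-trivial, and it has no resonances.
\end{theorem}

Thus, without genericity, \eqref{half} fails for every positive constant in place of $\frac12$.

\subsection{Discussion}
Davies, Exner and Lipovsk\'y \cite{DEL} extended the criterion of \cite{DP} to general vertex couplings. They also computed $W$ for a regular polygon with balanced vertices. The answer depends on whether the number of sides is divisible by $4$, which led them to doubt that simple geometric rules for $W$ exist. Theorem~\ref{th1} shows that there is such a rule, and that its exceptions are confined to finitely many hyperplanes in the space of lengths.

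The closest earlier work is that of Lipovsk\'y \cite{Lip}. Following \cite{BHJ}, he wrote the resonance condition as a finite sum over pseudo-orbits. For equilateral graphs he expressed $W$ through the number of non-zero eigenvalues of the bond scattering matrix and proved two upper bounds for it; both follow from Theorem~\ref{equi} below. Many pseudo-orbits contribute to the same monomial, so terms of that expansion can cancel whatever the lengths are. Formula \eqref{weight} gives the coefficient of each monomial as a product. Lower bounds on the number of resonances in bounded regions were obtained by Ingremeau \cite{Ing} for graphs without balanced vertices.

For a graph with one balanced vertex, {\L}awniczak, Lipovsk\'y and Sirko \cite{LLS} obtain $W$ by subtracting the length of the shortest edge at that vertex, and they confirm this experimentally for their networks. Suppose that this edge is unique and that $u$ is its other endpoint. Then \eqref{exact} shows that the rule holds if and only if $a(u)\neq1$.

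Our proof of Theorem~\ref{th1} starts from the description of resonances in \cite{DP} and has two steps. In Section~\ref{sec.det} we expand the relevant determinant, beginning with the classical expansion over cycles and matchings \cite{Har}. In Section~\ref{sec.main} we turn the search for a shortest cover into a linear program and identify its dual. Covers without cycles are the antifactors of Lov\'asz \cite{Lov}, and Lemma~\ref{alt} is a variant of his existence criterion for them. Lemma~\ref{poly} is modelled on the half-integrality of fractional matchings \cite{Bal}. Theorem~\ref{th2} is proved in Section~\ref{sec.low} by positivity arguments.

\subsection{Examples}
Section~\ref{sec.ex} contains the examples showing sharpness and the proof of Theorem~\ref{th3}. We also show there that the cancellations in \eqref{exact} reproduce those in a general polynomial determinant. We have not obtained a complete list of the graphs without resonances; in particular, we do not know whether Theorem~\ref{th3} gives essentially the only non-trivial one.

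\section{Resonances as zeros of an explicit polynomial}\label{sec.det}

Here we recall the two results that we need from the literature and prove Theorem~\ref{th1}(i).

\subsection{The Dirichlet-to-Neumann matrix}
Let $\Lambda(k)$ be the $V\times V$ matrix with entries
$$
\Lambda_{vv}=ikq(v)-k\sum_{e\in E_v}\cot k\rho(e),\qquad
\Lambda_{uv}=\sum_{e\in E_u\cap E_v}\frac{k}{\sin k\rho(e)}\quad(u\neq v).
$$
The following statement combines Theorem~3.1 and Lemmas~4.1 and~5.1 of \cite{DP}, numbered as in the arXiv version.

\begin{theorem}\label{dp}
The function $\det\Lambda(k)\prod_{e\in E}\sin k\rho(e)$ extends holomorphically to $\C\setminus\{0\}$. Its zeros there are the resonances, and their orders are the algebraic multiplicities.
\end{theorem}

We count these zeros by means of \cite[Theorem~3]{Lan}; see also \cite[Theorem~3.2]{DP}.

\begin{theorem}\label{langer}
Let $\sigma_1<\dots<\sigma_m$ be real and let $c_1,\dots,c_m$ be non-zero complex numbers. Then $\sum_jc_je^{i\sigma_jk}$ has $(\sigma_m-\sigma_1)R/\pi+O(1)$ zeros, counted with their orders, in the disc $\abs k\leq R$.
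\end{theorem}

For $z\in\C^E$ with all $z_e\neq\pm1$, put $g_e=z_e/(1-z_e^2)$ and define the symmetric matrix $M(z)$ by
\begin{equation}\label{M}
M_{vv}=a(v)+\sum_{e\in E_v}\frac{z_e^2}{1-z_e^2},\qquad
M_{uv}=-\sum_{e\in E_u\cap E_v}g_e\quad(u\neq v).
\end{equation}
Let
$$
P(z)=\det M(z)\prod_{e\in E}(1-z_e^2).
$$
If $z_e=e^{-ik\rho(e)}$, then $\sin k\rho(e)=(1-z_e^2)/(2iz_e)$ and $\Lambda(k)=-2ikM(z)$. Hence the resonances, with their multiplicities, are the non-zero zeros of $k\mapsto P\bigl((e^{-ik\rho(e)})_{e\in E}\bigr)$.

\subsection{Calculation of $P(z)$}

\begin{lemma}\label{expansion}
One has $P(z)=\sum_xw(x)\prod_{e\in E}z_e^{2x_e}$, where $x$ runs over the covers.
\end{lemma}

\begin{proof}
1. Expand $\det M$ over permutations, and expand each off-diagonal entry as a sum over edges. A fixed point $v$ contributes the factor $M_{vv}$. A transposition that uses the same edge $e$ twice contributes $-g_e^2$. Any other cycle of the permutation runs along a cycle $\gamma$ of $\cG_0$ in one of two directions and contributes $-\prod_{e\in\gamma}g_e$. Therefore
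\begin{equation}\label{harary}
\det M=\sum_C(-2)^{c}\,\mu(U)\prod_{e\in C}g_e.
\end{equation}
Here $C\subset E$ runs over the unions of vertex-disjoint cycles, $c$ is the number of cycles in $C$, and $U$ is the set of vertices not on $C$. Further,
$$
\mu(U)=\sum_S\ \prod_{e\in S}(-g_e^2)\prod_{v\in U\text{ not on }S}M_{vv},
$$
where $S$ runs over the sets of pairwise disjoint edges with both endpoints in $U$.

2. Fix $C$. For a function $f$ of $\xi\in\{0,1\}^{E\setminus C}$, define the signed average
$$
\langle f\rangle=\sum_\xi f(\xi)\prod_{e\notin C}\frac{(-z_e^2)^{\xi_e}}{1-z_e^2}.
$$
It satisfies $\langle1\rangle=1$ and is multiplicative on functions of different coordinates. For $\theta_e=\xi_e+z_e^2/(1-z_e^2)$ one finds $\langle\theta_e\rangle=0$ and $\langle\theta_e^2\rangle=-g_e^2$. No edge of $C$ meets $U$, and so
$$
\Bigl\langle\prod_{v\in U}\Bigl(a(v)-\sum_{e\in E_v}\xi_e\Bigr)\Bigr\rangle
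=\Bigl\langle\prod_{v\in U}\Bigl(M_{vv}-\sum_{e\in E_v}\theta_e\Bigr)\Bigr\rangle=\mu(U).
$$
Indeed, when the second product is multiplied out, a term survives the averaging only if each $\theta_e$ in it is chosen at both endpoints of $e$.

3. Insert this expression for $\mu(U)$ in \eqref{harary} and multiply by $\prod_e(1-z_e^2)$. The pair $(C,\xi)$ then contributes $w(x)\prod_ez_e^{2x_e}$, where $x=\frac12$ on $C$ and $x=\xi$ elsewhere.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}(i)}
By Lemma~\ref{expansion}, the resonances are the non-zero zeros of $\sum_xw(x)e^{-2ik\rho\cdot x}$. The unique longest configuration is $\one=(1,\dots,1)$. Its length is $\vol\cG_0$ and its weight is
\begin{equation}\label{top}
w(\one)=(-1)^{\abs E+\abs V}\prod_{v\in V}\frac{d(v)}2\neq0.
\end{equation}
Collecting the terms of equal length and applying Theorem~\ref{langer}, we obtain \eqref{asym} with $W$ given by \eqref{exact}. \qed

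\medskip
For later use we write $M_t$ and $\Phi(t)$ for the values of $M(z)$ and $P(z)$ at $z_e=t^{\rho(e)}$. Thus $\Phi(t)=\sum_xw(x)t^{2\rho\cdot x}$, and \eqref{exact} says that
\begin{equation}\label{order}
\det M_t\sim\Phi(t)\sim\gamma\,t^{2(\vol\cG_0-W)}\quad\text{as }t\to+0,\qquad\text{with some }\gamma\neq0.
\end{equation}

\section{Proof of Theorem~\ref{th1}(ii) and (iii)}\label{sec.main}

This section is purely combinatorial, and we allow some of the lengths to vanish. For $\rho\in[0,\infty)^E$, let $\Delta(\rho)$ be the least value of $\rho\cdot x$ over all covers $x$.

\subsection{The convex hull of the covers}
For each vertex $v$ and each $A\subset E_v$ with $\abs A=a(v)$, put
$$
h_{v,A}(x)=\sum_{e\in A}(1-x_e)+\sum_{e\in E_v\setminus A}x_e-1.
$$
There is no such $A$ unless $a(v)$ is a non-negative integer. For $x\in[0,1]^E$, the number $h_{v,A}(x)+1$ is the $\ell^1$ distance from $x|_{E_v}$ to the indicator $\one_A$. We say that $x$ is \emph{good at $v$} if $h_{v,A}(x)\geq0$ for all these $A$. We shall use two observations:
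\begin{enumerate}[\rm (a)]
\item if $x$ equals $\frac12$ on two edges at $v$, then it is good at $v$;
\item if $x$ takes only the values $0$ and $1$ on $E_v$, then it is good at $v$ if and only if $\sum_{e\in E_v}x_e\neq a(v)$.
\end{enumerate}
Let $\cK$ be the polytope of all $x\in[0,1]^E$ that are good at every vertex.

\begin{lemma}\label{poly}
The polytope $\cK$ is the convex hull of the covers. In particular, $\Delta(\rho)=\min_{x\in\cK}\rho\cdot x$.
\end{lemma}

\begin{proof}
1. By (a) and (b), a configuration lies in $\cK$ if and only if it is a cover. It remains to show that every extreme point $x$ of $\cK$ is a configuration. Let $E'=\{e:0<x_e<1\}$. Call $v$ \emph{active} if it meets $E'$ and $h_{v,A}(x)=0$ for some $A$. An active vertex meets at least two edges of $E'$, since otherwise $h_{v,A}(x)$ would not be an integer.

2. Freeze the coordinates outside $E'$, and regard the equalities $h_{v,A}=0$ that hold at $x$ as linear equations for the remaining coordinates. Each active vertex $v$ supplies only one independent equation. Indeed, suppose that $h_{v,A}(x)=h_{v,A'}(x)=0$ with $A\neq A'$. Since $\abs A=\abs{A'}$, the triangle inequality shows that the symmetric difference of $A$ and $A'$ is a pair $\{e,f\}$, and that $x=\one_A=\one_{A'}$ on the other edges at $v$. Both equations then read $x_e=x_f$.

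3. As $x$ is extreme, these equations have a unique solution. So there are at least $\abs{E'}$ active vertices. Counting the ends of the edges in $E'$, we see that every vertex meeting $E'$ is active and meets exactly two edges of $E'$. Hence $E'$ is a union of vertex-disjoint cycles.

If $h_{v,A}(x)=0$ at an active vertex, then the two edges of $E'$ contribute a positive amount to the distance from $x|_{E_v}$ to $\one_A$. This distance is $1$, and the other edges contribute a non-negative integer, which must therefore be $0$. Consequently, setting all the coordinates in $E'$ equal to $\frac12$ solves the equations. By uniqueness, $x=\frac12$ on $E'$.
\end{proof}

\subsection{Balanced trees}
Let $T$ be a balanced tree, oriented as in the definition, and let $A_v$ be the set of its edges entering $v$. In the sum of the functions $h_{v,A_v}$, an edge $e$ of $T$ contributes $(1-x_e)+x_e=1$. Since $T$ has one edge fewer than it has vertices,
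\begin{equation}\label{treesum}
\sum_{v\in T}h_{v,A_v}(x)=m_T\cdot x-1.
\end{equation}

\begin{lemma}\label{alt}
Let $K$ be a connected subgraph of $\cG_0$. Then one of the following holds.
\begin{enumerate}[\rm (i)]
\item Some $x\in[0,1]^E$ supported on the edges of $K$ is good at all vertices of $K$.
\item $K$ is a balanced tree, with an orientation that has the following property. For each $v\in K$ there is $x^v\in[0,1]^E$, supported on the edges of $K$, such that $h_{u,A}(x^v)\geq0$ for all pairs $(u,A)\neq(v,A_v)$ with $u\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $K$ contains a cycle. Put $x=\frac12$ on this cycle. For each vertex $v$ of $K$ off the cycle, let $e(v)$ be the first edge of a path in $K$ from $v$ to the cycle with the fewest edges. Put $x=0$ on all edges that are neither on the cycle nor of the form $e(v)$. Now treat the vertices off the cycle in order of decreasing distance from it. When $v$ is reached, $e(v)$ is the only edge at $v$ without a value, and by (b) we can choose $x_{e(v)}\in\{0,1\}$ so that $x$ is good at $v$. In view of (a), alternative (i) holds.

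2. Suppose that $K$ is a tree and that (i) fails. The same procedure, with a vertex $r$ in place of the cycle, gives a $0$--$1$ vector $x^r$ that is good at every vertex of $K$ other than $r$. Since (i) fails, $x^r$ is not good at $r$. Let $x^v$ be obtained from $x^r$ by interchanging $0$ and $1$ along the path from $r$ to $v$.

We claim that $v$ is the unique vertex of $K$ at which $x^v$ is not good. Assume this for the vertex $u$ that precedes $v$ on the path. Changing the value on the edge $uv$ makes the vector good at $u$, by (b), and affects no vertex other than $u$ and $v$. As (i) fails, the new vector is not good at $v$. The claim follows by induction.

3. For an edge $e=uv$ of $K$, exactly one of $x^u_e$ and $x^v_e$ equals $1$. Orient $e$ towards $v$ if $x^v_e=1$. Then $x^v|_{E_v}=\one_{A_v}$, and $\abs{A_v}=a(v)$ by (b). So $K$ is balanced. Finally, $h_{v,A}(x^v)\geq0$ for $A\neq A_v$, and thus (ii) holds.
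\end{proof}

\begin{lemma}\label{tight}
Let $\rho\in[0,\infty)^E$ and $\Delta(\rho)>0$. Then there is a balanced tree $T$ such that $\rho(e)>0$ whenever $m_T(e)>0$, and such that $m_T\cdot x=1$ for every shortest cover $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{poly} and linear programming duality, there are multipliers $\lambda_{v,A}\geq0$ such that
\begin{equation}\label{lagrange}
\rho\cdot x-\sum_{v,A}\lambda_{v,A}h_{v,A}(x)\geq\Delta(\rho)\qquad\text{for all }x\in[0,1]^E.
\end{equation}
Apply Lemma~\ref{alt} to each component of the graph with vertex set $V$ and edge set $\{e:\rho(e)=0\}$. Suppose that every component either satisfies (i), or satisfies (ii) and has a vertex $v$ with $\lambda_{v,A_v}=0$. Adding the corresponding vectors $x$ or $x^v$, one for each component, we get a vector with $\rho\cdot x=0$ for which every term of the sum in \eqref{lagrange} is non-negative. This contradicts $\Delta(\rho)>0$.

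Hence some component $T$ is a balanced tree with $\lambda_{v,A_v}>0$ for all $v\in T$. Since $T$ is a component, every other edge that meets it has positive length. If $x$ is a shortest cover, then \eqref{lagrange} forces $h_{v,A_v}(x)=0$ for all $v\in T$, and so $m_T\cdot x=1$ by \eqref{treesum}.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}(ii)}
For any cover $x$ and any packing $y$, identity \eqref{treesum} gives
$$
\rho\cdot x\geq\sum_Ty_T\,m_T\cdot x\geq\sum_Ty_T.
$$
So no packing has size greater than $\Delta(\rho)$.

For a packing $y$, put $\rho_y=\rho-\sum_Ty_Tm_T\in[0,\infty)^E$. The packings satisfying
$$
\Delta(\rho_y)+\sum_Ty_T=\Delta(\rho)
$$
form a compact set, which contains $y=0$. Choose one of greatest size. Suppose that $\Delta(\rho_y)>0$, and let $T$ be given by Lemma~\ref{tight} for $\rho_y$. Increasing $y_T$ by a small $\varepsilon>0$ gives a packing. As there are finitely many covers, it lowers $\Delta(\rho_y)$ by exactly $\varepsilon$. This contradicts the choice of $y$. Thus $\Delta(\rho_y)=0$, and $y$ has size $\Delta(\rho)$.

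The remaining assertions of (ii) follow from \eqref{exact}. \qed

\subsection{Proof of Theorem~\ref{th1}(iii)}
For generic lengths, distinct covers have distinct lengths. The shortest cover is therefore unique, and $W=\vol\cG_0-\Delta$.

Let $\cG$ be reduced. By (a), the vector $\frac12\one$ is good at every vertex with $p(v)\geq2$. If $p(v)=1$, then $q(v)\neq1$, so $a(v)$ is not a non-negative integer and there is no condition at $v$. Hence $\frac12\one\in\cK$, and Lemma~\ref{poly} gives $\Delta\leq\frac12\vol\cG_0$. This proves \eqref{half}.

Equality occurs for the circle with two leads at one point, studied in \cite[Section~6]{DP}. Indeed, represent it by two parallel edges of any lengths, whose endpoints have $a=0$ and $a=1$. The only covers are $\frac12\one$ and $\one$, so $W=\frac12\vol\cG_0$. \qed

\section{Proof of Theorem~\ref{th2}}\label{sec.low}

Both parts of the proof compare the behaviour of $\Phi$ at $t=0$ with its behaviour at $t=1$, where no cancellation occurs.

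\subsection{The point $t=1$}
Let $Q=\diag(q(v))$, and let $\cL$ be the discrete Laplacian of $\cG_0$, with quadratic form $\sum_{e=uv}\abs{f_u-f_v}^2/\rho(e)$. For $t=e^{-s}$, formula \eqref{M} gives
\begin{equation}\label{lap}
2sM_t=\cL-sQ+O(s^2),\qquad s\to0.
\end{equation}
The matrix $\cL$ is positive semidefinite of rank $\abs V-1$. By the matrix-tree theorem, all its cofactors equal $\tau=\sum_T\prod_{e\in T}\rho(e)^{-1}$, where $T$ runs over the spanning trees. So the determinant of \eqref{lap} is $-sn\tau+O(s^2)$, and
\begin{equation}\label{atone}
\Phi(e^{-s})=-\frac n2\,(2s)^\beta\,\tau\prod_{e\in E}\rho(e)+O(s^{\beta+1}).
\end{equation}

\subsection{Proof of Theorem~\ref{th2}(i)}
1. We may assume that the lengths are integers. To see this, consider the equalities $\rho\cdot x=\rho\cdot x'$ that hold between the lengths of covers. They have rational coefficients, so $\rho$ is a limit of rational vectors $\rho'$ satisfying all of them. For $\rho'$ close to $\rho$ the covers are ordered by length in the same way, and hence $W(\rho')\to W(\rho)$ by \eqref{exact}. Finally, both inequalities are homogeneous in $\rho$.

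2. Now
$$
F(\zeta)=\frac{\zeta^{2\vol\cG_0}\,\Phi(1/\zeta)}{w(\one)}=\sum_x\frac{w(x)}{w(\one)}\,\zeta^{2\rho\cdot(\one-x)}
$$
is a real polynomial of degree $2W$. A configuration $x\neq\one$ has an entry $0$ or at least two entries $\frac12$, so $F(\zeta)=1+O(\zeta^{2\rho_{\min}})$ as $\zeta\to0$. By \eqref{atone}, $F$ has a zero of order $\beta$ at $\zeta=1$.

Put $G(\zeta)=-2M_{1/\zeta}$. By \eqref{M}, the sesquilinear form of $G(\zeta)$ takes on $f\in\C^V$ the value
$$
\sum_vq(v)\abs{f_v}^2+\frac12\sum_{e=uv}\biggl(\frac{1-\zeta^{\rho(e)}}{1+\zeta^{\rho(e)}}\abs{f_u+f_v}^2+\frac{1+\zeta^{\rho(e)}}{1-\zeta^{\rho(e)}}\abs{f_u-f_v}^2\biggr).
$$
Thus $G$ is holomorphic in the disc $\abs\zeta<1$, and there all its eigenvalues have positive real part. Since
\begin{equation}\label{FG}
F(\zeta)=\frac{\det G(\zeta)}{\det G(0)}\prod_{e\in E}\bigl(1-\zeta^{2\rho(e)}\bigr),\qquad G(0)=\diag(d(v)),
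\end{equation}
the zeros $\zeta_1,\dots,\zeta_{2W}$ of $F$ satisfy $\abs{\zeta_j}\geq1$.

3. We prove the first inequality. We may assume that $\beta\geq1$, so that $W>0$. The function
$$
\psi(\zeta)=W-\frac{\zeta F'(\zeta)}{F(\zeta)}=\frac12\sum_{j}\frac{\zeta_j+\zeta}{\zeta_j-\zeta}
$$
is a sum of terms with positive real part in the disc, and $\psi(\zeta)=W+O(\zeta^{2\rho_{\min}})$. The Schwarz lemma gives $\abs{\psi-W}\leq\abs\zeta^{2\rho_{\min}}\abs{\psi+W}$. Since $\beta$ of the $\zeta_j$ equal $1$, it follows that
$$
\frac\beta2\cdot\frac{1+r}{1-r}\leq\psi(r)\leq W\,\frac{1+r^{2\rho_{\min}}}{1-r^{2\rho_{\min}}},\qquad0<r<1.
$$
Multiplying by $1-r$ and letting $r\to1$, we get $\beta\leq W/\rho_{\min}$. Cases of equality are given in Section~\ref{sec.equi}.

4. We prove the second inequality. All arguments below are the continuous branches in the disc that vanish at $0$. Let $\zeta=re^{ik}$ with $0<r<1$ and $0<k<\pi/\rho_{\max}$. Write $F=(1-\zeta)^\beta F_1$. The polynomial $F_1$ has degree $2W-\beta$ and is positive on $[0,1)$. For each of its zeros,
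$$
\frac{\partial}{\partial k}\arg(1-\zeta/\zeta_j)=\operatorname{Re}\frac{\zeta}{\zeta-\zeta_j}\leq\frac12,
$$
and so $\arg F_1(\zeta)\leq(W-\beta/2)k$. On the other hand, $\arg\det G(\zeta)\geq-\pi\abs V/2$ by step~2. As $r\to1$, we have $\arg(1-\zeta)\to(k-\pi)/2$ and $\arg(1-\zeta^{2\rho(e)})\to k\rho(e)-\pi/2$. Taking arguments in \eqref{FG}, we obtain
$$
kW-\frac\pi2\beta\geq k\vol\cG_0-\frac\pi2\bigl(\abs E+\abs V\bigr).
$$
This says that $k(\vol\cG_0-W)\leq\pi(\abs V-\frac12)$. It remains to let $k\to\pi/\rho_{\max}$. \qed

\subsection{Proof of Theorem~\ref{th2}(ii)}
1. Let $\cG$ be non-trivial with $W=0$. By \eqref{exact}, $\Phi(t)=w(\one)t^{2\vol\cG_0}$ and there are no resonances. By \eqref{atone}, $\cG$ is a tree. Suppressing a vertex of degree $2$ does not change the set of resonances. So we may assume that there are no such vertices, and still $\abs V\geq2$. Comparing \eqref{top} with \eqref{atone} at $s=0$, we find
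\begin{equation}\label{product}
\frac n2=\prod_{v\in V}\frac{d(v)}2.
\end{equation}
In a tree, $n/2=1+\sum_v(d(v)/2-1)$. If all degrees were at least $3$, the product in \eqref{product} would be strictly greater than this. Hence some vertex has degree $1$.

2. For $0<t<1$ the real symmetric matrix $M_t$ is invertible, so its signature does not depend on $t$. By \eqref{lap}, it has at least $\abs V-1$ positive eigenvalues. Fix $t$ so small that $z_e=t^{\rho(e)}<\frac12$ for all $e$.

Deleting an edge $e=vv'$ divides $V$ into two sets $B\ni v$ and $B'\ni v'$, which we call \emph{branches}. Let $\delta_v$ denote the coordinate vectors in $\R^V$. The matrix
$$
M_t+g_e(\delta_v+\delta_{v'})(\delta_v+\delta_{v'})^\top
$$
is block diagonal with respect to $B$ and $B'$, and it also has at least $\abs V-1$ positive eigenvalues. So one of its blocks, say that of $B$, is positive definite. We claim that then
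\begin{equation}\label{floor}
\sum_{u\in B}\lfloor1-a(u)\rfloor\leq1.
\end{equation}

3. To prove \eqref{floor}, root $B$ at $v$. Let $e(u)$ be the edge from $u$ to its parent, with $e(v)=e$, and put $\kappa_u=1-z_{e(u)}^2$. Apply Gaussian elimination to the block, treating children before their parents. By \eqref{M}, the pivot at $u\neq v$ is $\kappa_u^{-1}-\eta_u$ and the pivot at $v$ is $(1-z_e)^{-1}-\eta_v$, where
$$
\eta_u=1-a(u)+\sum_{u'\text{ child of }u}\frac{(1-\kappa_{u'})\eta_{u'}}{1-\kappa_{u'}\eta_{u'}}.
$$
All the pivots are positive. If $0<\kappa<1$ and $\kappa\eta<1$, then
$$
\frac{(1-\kappa)\eta}{1-\kappa\eta}=\eta+\frac{\kappa\eta(\eta-1)}{1-\kappa\eta}\geq\lfloor\eta\rfloor;
$$
here one uses the first expression for $0<\eta<1$ and the second one otherwise. Hence $\lfloor\eta_u\rfloor\geq\lfloor1-a(u)\rfloor+\sum_{u'}\lfloor\eta_{u'}\rfloor$. By induction, the integer on the left of \eqref{floor} is at most $\eta_v$. Since $\eta_v<(1-z_e)^{-1}<2$, the claim follows.

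4. Direct each internal edge away from a branch satisfying \eqref{floor}. A finite directed tree has a sink $r$, and all the components $B$ of $\cG_0$ with $r$ removed satisfy \eqref{floor}. For each of them $\sum_{u\in B}p(u)=2\abs B-1$. Since $a=p-d/2$, we obtain
$$
\sum_{u\in B}\bigl(\lfloor d(u)/2\rfloor-1\bigr)\leq0,\qquad\sum_{u\in B}\bigl(d(u)-2\bigr)=n_B-1,
$$
where $n_B$ is the number of leads attached to $B$.

Suppose that no degree equals $3$ or $5$. For all other positive integers $d$ one has $d/2\leq2^{\lfloor d/2\rfloor-1}$. Also $d/2\leq2^{d-2}$, with strict inequality for $d\geq3$. Therefore $\Pi_B=\prod_{u\in B}(d(u)/2)$ satisfies
$$
\Pi_B\leq1,\qquad\Pi_B\leq2^{n_B-1}.
$$
Let $j$ be the number of components with $n_B=0$. By \eqref{product} we have $n=d(r)\prod_B\Pi_B$, and also $n=q(r)+\sum_Bn_B$. Hence
$$
2^jn\leq d(r)\leq n+j.
$$
If $j\geq1$, this forces $j=n=1$ and $d(r)=2$, which was excluded. If $j=0$, it forces $\Pi_B=n_B=1$ for every $B$. Then $\Pi_B=2^{n_B-1}$, so all degrees in $B$ equal $1$, contrary to $\Pi_B=1$. Thus some vertex has degree $3$ or $5$. \qed

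\section{Examples}\label{sec.ex}

If all lengths equal $1$ and $J$ is the adjacency matrix of $\cG_0$, with parallel edges counted, then \eqref{M} becomes
\begin{equation}\label{pencil}
2(1-t^2)M_t=\diag\bigl(2a(v)+d(v)t^2\bigr)-2tJ.
\end{equation}

\subsection{Equilateral graphs}\label{sec.equi}

\begin{theorem}\label{equi}
Let all lengths equal $1$. Let $b$ be the number of balanced vertices, $J_0$ the principal submatrix of $J$ on these vertices, and $\nu=\dim\ker J_0$. Then
$$
W\leq\abs E-\tfrac12(b+\nu),
$$
with equality if all vertices are balanced.
\end{theorem}

\begin{proof}
The block of \eqref{pencil} on the unbalanced vertices is invertible at $t=0$. Its Schur complement is $-2t(J_0+O(t))$, whose determinant is $O(t^{b+\nu})$. If all vertices are balanced, then \eqref{pencil} equals $t(tD-2J)$ with $D=\diag(d(v))$. As $D^{-1/2}JD^{-1/2}$ is symmetric, the determinant then vanishes to order exactly $b+\nu$. Now apply \eqref{order}.
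\end{proof}

A balanced vertex with no balanced neighbour gives a zero row of $J_0$, which yields \cite[Theorem~7.1]{Lip}. A square of balanced vertices with single edges and no diagonals gives $\operatorname{rank}J_0\leq2+2(b-4)$, that is $b+\nu\geq6$, which yields \cite[Theorem~7.2]{Lip}. For a polygon with $m$ balanced vertices, $\nu=2$ if $4\mid m$ and $\nu=0$ otherwise, which gives \cite[Theorem~7.3]{DEL}.

Two balanced vertices joined by $\beta+1$ unit edges have $b=2$ and $\nu=0$, so $W=\beta$. Thus the first bound in Theorem~\ref{th2}(i) is attained for every $\beta$. The same is true of every complete bipartite graph with unit lengths and balanced vertices. There $\nu=\abs V-2$ and $W=\abs E-\abs V+1$, which also differs from the second bound by only $\frac12$.

\subsection{Cancellation in general}
Let $B(t)$ be an $m\times m$ matrix whose entries are non-zero polynomials with non-negative integer coefficients. Suppose that $\det B(t)$ vanishes at $t=0$ to a finite order $\omega\geq0$, and take $K>2\omega$. Form a graph on the vertices $u_1,\dots,u_m,v_1,\dots,v_m$ as follows. For each term $\gamma t^l$ of $B_{ij}$, join $u_i$ to $v_j$ by $\gamma$ edges of length $K+l$. Attach leads so that all vertices are balanced. Then
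$$
t^{-K}M_t=-\begin{pmatrix}0&B(t)\\B(t)^\top&0\end{pmatrix}+O(t^K),
$$
and \eqref{order} gives $W=\vol\cG_0-mK-\omega$. Hence any formula for $W$ that covers all lengths must, like \eqref{exact}, detect the order of vanishing of such a determinant.

\subsection{Proof of Theorem~\ref{th3}}
By scaling, we may take all lengths equal to $1$. The degrees are $1,3,4,6,4,1$, so the graph is reduced and non-trivial. Put $u=t^2$. The matrix \eqref{pencil} is tridiagonal, with off-diagonal entries $-2t$ and diagonal entries
$$
(b_1,\dots,b_6)=(1+u,\ 1+3u,\ 4u,\ 6u-2,\ 4u,\ 1+u).
$$
Its leading principal minors satisfy $D_j=b_jD_{j-1}-4uD_{j-2}$ with $D_0=1$. This gives
\begin{align*}
D_1&=1+u,&D_4&=4u(18u^3-15u^2+2u-1),\\
D_2&=1+3u^2,&D_5&=16u^2(18u^3-18u^2+3u-1),\\
D_3&=4u^2(3u-1),&D_6&=288u^5(u-1).
\end{align*}
Therefore
$$
\Phi(t)=\frac{D_6}{2^6(1-u)}=-\frac92\,t^{10}.
$$
The function $\Phi(e^{-ik})=-\frac92e^{-10ik}$ has no zeros, so by Theorem~\ref{dp} there are no resonances. \qed

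\medskip
For this graph the shortest covers consist of one edge at each of the two balanced vertices, so $\Delta=2$. By Theorem~\ref{th1}(iii), an arbitrarily small generic perturbation of the unit lengths changes the effective size from $0$ to a number close to $3$.

\end{document}
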